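\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\Xc}{\mathcal X}
\newcommand{\Pc}{\mathcal P}
\newcommand{\e}{\varepsilon}
\newcommand{\one}{\mathbf 1}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\stepp}{\smallskip\noindent$\bullet$\quad}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title[Exponential decay with a measurable absorption]{Exponential decay for the Schr\"odinger equation with a measurable, time-dependent absorption}
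\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Schr\"odinger equation on a torus of any dimension, with a bounded potential, is observable from a measurable subset of space-time with a constant which depends on this set only through its measure. As a consequence, on a straight waveguide, a bounded absorption which is periodic along the guide and arbitrary in time gives exponential decay if and only if its integral over time windows of some fixed length is bounded below. The proof combines outer functions along the classical trajectories with an induction on the dimension of affine subspaces in frequency.
\end{abstract}

\maketitle

\section{Introduction}

Fix $d\geq 1$ and $m\in\{0,\dots,d\}$, and set $\Omega=\R^m\times\,]0,\pi[^{d-m}$. This is a straight waveguide if $0<m<d$, a cube if $m=0$ and the whole space if $m=d$. Given an initial time $s\geq0$, we study the damped Schr\"odinger equation
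\begin{equation}\label{damped}
\begin{cases}
i\partial_tu+\Delta u-Vu+iau=0&\text{on } ]s,+\infty[\,\times\Omega,\\
u(s,\cdot)=u_0\in L^2(\Omega),
\end{cases}
\end{equation}
with either the Dirichlet or the Neumann boundary condition. The potential $V$ is real and bounded, and depends only on the last $d-m$ coordinates. The absorption index $a\in L^\infty(\R_+\times\Omega)$ is non-negative and $2\pi$-periodic in each of the first $m$ spatial coordinates. It has no regularity, and its dependence on time is arbitrary. The solution satisfies
\begin{equation}\label{energy}
\nr{u(t)}_{L^2(\Omega)}^2=\nr{u_0}_{L^2(\Omega)}^2-2\int_s^t\!\!\int_\Omega a\abs u^2 ,
\end{equation}
and we ask for which $a$ this quantity decays exponentially.

For the wave equation with a continuous absorption, the answer is the geometric control condition: every ray has to meet the damping region in a uniform time \cite{RT,BLR,BJ}. The Schr\"odinger equation needs less. Royer \cite{Roy} proved exponential decay on a straight waveguide with absorbing walls, although the rays parallel to the walls are never damped.

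For an interior absorption, the question is one of observability. On flat tori any non-empty open set is sufficient \cite{Jaf,Kom,AM}, and so is any non-empty periodic open set in $\R^d$ \cite{Tau}. Explicit constants for products of intervals are given in \cite{LY}. Rough potentials and measurable sets were treated for $d\leq2$ in \cite{BBZ,BZw,LM}. Burq and Zhu \cite{BZ} reduced the case of a bounded potential and a space-time set of positive measure, in any dimension, to a Strichartz estimate without loss. Such an estimate has recently been obtained (see Section \ref{sec-integrability}).

This gives observability from each \emph{fixed} set of positive measure, with no control on how the constant depends on the set. That is not enough for \eqref{damped}, where every time window brings a new set. These sets may oscillate faster and faster, and may follow the places where the solution is smallest. For earlier work on time-dependent damping we refer to \cite{HST} in an abstract setting and to \cite{Kle} for waves.

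Our first result says that only the total amount of absorption matters. We denote by $\Omega_0=\,]0,2\pi[^m\times\,]0,\pi[^{d-m}$ a period cell.

\begin{theorem}\label{th-decay}
The following assertions are equivalent.
\begin{enumerate}[(i)]
\item There exist $\gamma>0$ and $C\geq0$ such that for all $t\geq s\geq0$ and $u_0\in L^2(\Omega)$ the solution of \eqref{damped} satisfies
\[
\nr{u(t)}_{L^2(\Omega)}\leq Ce^{-\gamma(t-s)}\nr{u_0}_{L^2(\Omega)}.
\]
\item There exist $T>0$ and $\alpha>0$ such that
\[
\forall s\geq0,\quad\int_s^{s+T}\!\!\int_{\Omega_0}a(t,x)\,dx\,dt\geq\alpha .
\]
\end{enumerate}
When (ii) holds, $\gamma$ and $C$ depend only on $\Omega$, $V$, $T$, $\alpha$ and $\nr a_{L^\infty}$.
\end{theorem}

No trajectory is singled out in (ii), and the set where $a>0$ may be nowhere dense. Theorem \ref{th-decay} will follow from the main result of the paper, which is an estimate on the torus $\T^d=\R^d/2\pi\Z^d$.

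\begin{theorem}\label{th-obs}
Let $d\geq1$, $T>0$, $\mu>0$ and let $V\in L^\infty(\T^d)$ be real. There exists $C\geq0$ such that for every measurable set $G\subset\,]0,T[\,\times\T^d$ with $\abs G\geq\mu$ and every $u_0\in L^2(\T^d)$ we have
\begin{equation}\label{obs}
\nr{u_0}_{L^2(\T^d)}\leq C\,\big\Vert e^{it(\Delta-V)}u_0\big\Vert_{L^2(G)}.
\end{equation}
\end{theorem}

Without the uniformity in $G$, this is Conjecture 1.1 of \cite{BZ}. The uniform statement is of another nature. Since $G$ may now depend on the solution, it says that solutions are never small on a large set. Applying it to a sublevel set we get:

\begin{corollary}\label{cor-small}
Let $d$, $T$ and $V$ be as above. For every $\e>0$ there exists $c>0$ such that for all $u_0\neq0$
\[
\abs{\big\{(t,x)\in\,]0,T[\,\times\T^d:\ \vert e^{it(\Delta-V)}u_0(x)\vert\leq c\nr{u_0}_{L^2}\big\}}\leq\e .
\]
In particular there exists $c'>0$ such that every normalized eigenfunction $\varphi$ of $-\Delta+V$ on $\T^d$ satisfies $\abs{\{\abs\varphi\leq c'\}}\leq\e$, whatever its eigenvalue.
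\end{corollary}

The closest result of this kind is due to Nazarov \cite{Naz}. He obtained a constant depending only on the measure for Fourier series whose spectrum satisfies Zygmund's condition: each non-zero integer is a difference of two frequencies in a bounded number of ways. The analogous condition holds for the lattice points of a parabola or a circle \cite{Zyg}. It fails for the paraboloid when $d\geq2$ and for the spheres of $\Z^d$ when $d\geq3$.

Two things are not achieved here. We argue by contradiction, so the constant in \eqref{obs} is not explicit. And we do not remove the periodicity in the unbounded directions. In particular, we do not settle the conjecture that the free equation on $\R^d$ is observable from every thick set (see \cite{WX} and \cite{GK}).

Let us describe the proof. If Theorem \ref{th-obs} fails, there is a sequence of counterexamples $(u_n,G_n)$ for which $\abs{G_n}$ is as large as possible. We show that these sets cannot oscillate in $x$. Along a classical trajectory, a free solution is the boundary value of an analytic function. So if the frequencies of $u_n$ lie in a ball, its smallness spreads from $G_n$ to a larger set, unless $G_n$ is almost invariant at the dual scale. Maximality forces this invariance. When the frequencies lie near an affine subspace we reach the same conclusion by induction on its dimension. The point is that a single outer function then works for all the velocities in a simplex. Once oscillations are excluded, we can pass to the limit and use the result for a fixed set.

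Several of these ideas have precedents. Analyticity in time is used for unique continuation in \cite{BZ}. Multiplying by an outer function to exploit a one-sided spectrum is classical, see for instance \cite{MPS}. Enlarging the set where a function is small is the principle of \cite{Naz}. Inductions on subspaces of frequencies appear in \cite{Con,AM,BG}.

In Section \ref{sec-integrability} we state the two results that we borrow and draw some consequences. The outer functions are introduced in Section \ref{sec-outer} and the maximal sets in Section \ref{sec-maximal}. Section \ref{sec-affine} contains the induction. Theorem \ref{th-obs} is proved in Section \ref{sec-obs} and Theorem \ref{th-decay} in Section \ref{sec-decay}.

Until Section \ref{sec-decay}, $T>0$ and a real $V\in L^\infty(\T^d)$ are fixed, and
\[
X=\R\times\T^d,\qquad Q=\,]0,T[\,\times\T^d,\qquad D=-i\nabla_x,\qquad \Pc=i\partial_t+\Delta .
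\]
We write $\nr\cdot_r$ for the norm of $L^r(X)$, and $\nr\cdot_G$ for the norm of $L^2(G)$ when $G\subset X$. The plane wave $e^{i(k\cdot x-\tau t)}$ has frequency $(\tau,k)\in\R\times\Z^d$, so the symbol of $\Pc$ is $\lambda=\tau-\abs k^2$. The spectrum of a function is the support of its Fourier transform. Balls are closed. For an affine subspace $H$ of $\R^d$, $H(r)$ is the set of points at distance at most $r$ from $H$. Integrals over $H$ refer to its Lebesgue measure, which is a Dirac mass if $H$ is a point.

\section{Integrability of the solutions}\label{sec-integrability}

We use two results from the literature. The first is the Strichartz estimate without loss.

\begin{theorem}\label{th-strichartz}
For every $d\geq1$ there exist $p\in\,]2,+\infty[$ and $C\geq0$ such that for all $u_0\in L^2(\T^d)$
\[
\nr{e^{it\Delta}u_0}_{L^p(]0,2\pi[\times\T^d)}\leq C\nr{u_0}_{L^2(\T^d)}.
\]
\end{theorem}

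For $d=1$ this is due to Zygmund \cite{Zyg}, and the optimal range $p<6$ is in \cite{DFGGL}. For $d\geq2$ it is a recent theorem of Yang, see the account in \cite{Wei} and also \cite{LSD}. The value of $p$ plays no role for us. We fix it and define $q\in\,]2,+\infty[$ by $\frac1p+\frac1q=\frac12$.

Burq and Zhu \cite[Sections 1.2 and 1.3]{BZ} prove that the next statement holds as soon as the normalized free solutions are uniformly square integrable. This is the case by Theorem \ref{th-strichartz}.

\begin{theorem}\label{th-fixed}
Let $W\in L^\infty(\T^d)$ be real and let $G\subset Q$ have positive measure. There exists $C_{W,G}\geq0$ such that $\nr{u_0}_{L^2}\leq C_{W,G}\Vert e^{it(\Delta-W)}u_0\Vert_G$ for all $u_0\in L^2(\T^d)$.
\end{theorem}

Let $\Xc$ be the space of $f\in L^2(X)$ such that $\Pc f\in L^2(X)$, with $\nr f_\Xc^2=\nr f_2^2+\nr{\Pc f}_2^2$. Its elements are continuous in time with values in $L^2(\T^d)$.

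\begin{lemma}\label{lem-embedding}
We have $\nr f_p\leq C\nr f_\Xc$. Hence $\nr{hf}_2\leq C\nr h_q\nr f_\Xc$ for all $h\in L^q(X)$.
\end{lemma}

\begin{proof}
We can write $f(t)=e^{it\Delta}g(t)$ with $g\in H^1(\R,L^2(\T^d))$. On $I_j=[j,j+1]$ we have $g(t)=g(j)+\int_j^tg'$. Theorem \ref{th-strichartz} and Minkowski's inequality give $\nr f_{L^p(I_j\times\T^d)}\leq C\nr g_{H^1(I_j)}$. We sum over $j\in\Z$, using $\ell^2\subset\ell^p$.
\end{proof}

The potential almost commutes with frequency cut-offs at large scales:

\begin{lemma}\label{lem-commutator}
Let $b$ be a Schwartz function on $\R^d$. For $r\geq1$ and $\xi\in\R^d$ set $b_\xi=b((D-\xi)/r)$. There exist $C\geq 0$ and a function $o_b(r)$, which goes to $0$ as $r\to\infty$, such that for every affine subspace $H$ of dimension $\kappa\in\{0,\dots,d\}$ and every $f\in\Xc$
\[
r^{-\kappa}\!\int_H\nr{b_\xi f}_\Xc^2\,d\xi\leq C\nr f_\Xc^2,\qquad
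r^{-\kappa}\!\int_H\nr{[b_\xi,V]f}_Q^2\,d\xi\leq o_b(r)\nr f_\Xc^2 .
\]
\end{lemma}

\begin{proof}
The first estimate follows from Plancherel's theorem, and it also holds with $\nr\cdot_Q$ on both sides. Write $V=V_1+V_2$, where $V_1$ is a trigonometric polynomial and $\nr{V_2}_{L^q(\T^d)}\leq\e$. By the first estimate and Lemma \ref{lem-embedding}, the contributions of $b_\xi V_2f$ and $V_2b_\xi f$ are at most $C\e^2\nr f_\Xc^2$. The commutator of $b_\xi$ with $e^{ik\cdot x}$ is $e^{ik\cdot x}$ times a multiplier bounded by $C_kr^{-1}(1+\abs{D-\xi}/r)^{-d}$. So the contribution of $V_1$ is at most $C_\e r^{-2}\nr f_\Xc^2$.
\end{proof}

\section{Outer functions along the classical trajectories}\label{sec-outer}

For $\xi\in\R^d$ we set
\[
L_\xi(\tau,k)=\tau-2\xi\cdot k,\qquad \ell_\xi(\tau,k)=L_\xi(\tau,k)+\abs\xi^2=\lambda+\abs{k-\xi}^2 .
\]
Given a scale $\rho\geq1$, which will be clear from the context, we consider the Fourier multipliers
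\[
P_\xi=e^{-\abs{L_\xi}/\rho^2},\qquad \Pi_\xi=e^{-\abs{\ell_\xi}/\rho^2},\qquad S_\xi=e^{-\abs{D-\xi}^2/\rho^2}.
\]
On the trajectory $t\mapsto(t,x+2t\xi)$, the plane wave of frequency $(\tau,k)$ is a constant times $e^{-itL_\xi}$. Thus $P_\xi$ is the convolution along these trajectories with the Poisson kernel of width $\rho^{-2}$, and $\Pi_\xi=e^{-it\abs\xi^2}P_\xi\,e^{it\abs\xi^2}$. Both are contractions on every $L^r(X)$. By the theorem of M.~Riesz, the multiplier $\one_{\{L_\xi\geq0\}}$ is bounded on $L^r(X)$ for $1<r<\infty$, uniformly in $\xi$.

Let $G\subset Q$ be measurable and $\psi=\one_G$. We denote by $\nu$ the measure $\vert\hat\psi\vert^2$ on $\R\times\Z^d$, normalized so that its mass is $\abs G$. For $\Lambda\geq1$ we set
\[
O_\xi=\exp\big(\Lambda(1+\sgn L_\xi)\psi\big),
\]
where $\sgn L_\xi$ acts as a Fourier multiplier.

\begin{lemma}\label{lem-outer}
\begin{enumerate}[(i)]
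\item We have $\abs{O_\xi}=e^{\Lambda\psi}$ and $\abs{P_\xi O_\xi}=e^{\Lambda P_\xi\psi}$. The function $O_\xi-1$ has its spectrum in $\{L_\xi\geq0\}$, and $\nr{O_\xi-1}_r\leq C_{\Lambda}$ for $2\leq r\leq\infty$.
\item For $\xi,\xi'\in\R^d$ we have $\nr{O_\xi-O_{\xi'}}_2^2\leq C_\Lambda\,\nu\big(\{\sgn L_\xi\neq\sgn L_{\xi'}\}\big)$.
\item Let $F\in L^2(X)$ have its spectrum in $\{\ell_\xi\geq0\}$. Let $O$ be such that $O-1\in L^2(X)$ has its spectrum in $\{L_\xi\geq0\}$. Then $\Pi_\xi(FO)=\Pi_\xi F\cdot P_\xi O$.
\item For $\e>0$ we have $\abs{G\cap\{P_\xi\psi<\e\}}\leq C\e$.
\end{enumerate}
The constants do not depend on $G$, $\xi$, $\xi'$ or $\rho$.
\end{lemma}

\begin{proof}
\stepp The map $(t,x)\mapsto(t,x+2t\xi)$ preserves the measure of $X$, so we can work on each trajectory. There, having the spectrum in $\{L_\xi\geq0\}$ means belonging to the Hardy space $H^2$ of the lower half-plane, and $P_\xi$ evaluates the analytic extension at $t-i\rho^{-2}$ (see \cite{Koo}). The function $g=(1+\sgn L_\xi)\psi$ is in $H^2$ and has real part $\psi$. So the real part of its extension lies in $[0,1]$, the function $e^{\Lambda g}$ is bounded and analytic, and $P_\xi e^{\Lambda g}=e^{\Lambda P_\xi g}$. Moreover $\vert e^{\Lambda z}-e^{\Lambda z'}\vert\leq\Lambda e^\Lambda\abs{z-z'}$ when $z$ and $z'$ have real parts at most $1$. With Plancherel's theorem this gives (i) and (ii).

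\stepp On almost every trajectory, $e^{it\abs\xi^2}F$ and $O-1$ belong to $H^2$. Their product belongs to $H^1$, and its extension is the product of the extensions. This is (iii).

\stepp On each trajectory, cover $]0,T[$ by at most $T\rho^2+1$ intervals of length $\rho^{-2}$. The Poisson kernel is at least $\rho^2/2\pi$ on $[-\rho^{-2},\rho^{-2}]$. So if one of these intervals contains a point where $P_\xi\psi<\e$, it meets $G$ in a set of measure at most $2\pi\e\rho^{-2}$. Summing, we get (iv).
\end{proof}

Because of the potential, our functions do not have a one-sided spectrum. They are close to functions which do:

\begin{lemma}\label{lem-onesided}
Let $f\in\Xc$, $\rho\geq1$ and $F=e^{-i\rho t}\,\one_{\{\abs\lambda\leq\rho\}}f$. Then $F$ has its spectrum in $\{\lambda\geq0\}$. For all $\xi\in\R^d$ we have
\begin{align*}
\nr{e^{i\rho t}F-f}_2&\leq\rho^{-1}\nr f_\Xc, & \nr F_p&\leq C\nr f_\Xc,\\
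\nr{e^{i\rho t}\Pi_\xi F-S_\xi f}_2&\leq2\rho^{-1}\nr{S_\xi f}_\Xc, & \nr{\Pi_\xi F}_p&\leq C\nr{S_\xi f}_\Xc .
\end{align*}
\end{lemma}

\begin{proof}
We have $e^{i\rho t}\Pi_\xi F=\one_{\{\abs\lambda\leq\rho\}}e^{-(\lambda+\rho)/\rho^2}S_\xi f$. The multiplier in front of $S_\xi f$ is bounded by $1$, and it differs from $1$ by at most $2\rho^{-1}(1+\lambda^2)^{1/2}$. With Lemma \ref{lem-embedding} this gives the second line. The first is similar.
\end{proof}

\section{Maximal sets}\label{sec-maximal}

The estimate \eqref{obs} is true when $\abs G=\abs Q$. Let $\mu_*\in[0,\abs Q]$ be the infimum of the numbers $\mu>0$ for which Theorem \ref{th-obs} holds. Until the end of Section \ref{sec-obs} we assume that $\mu_*>0$, and we look for a contradiction.

By definition of $\mu_*$ there exist sets $G_n\subset Q$ and solutions $u_n$ of $\Pc u_n=Vu_n$ such that
\begin{equation}\label{extremal}
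\abs{G_n}\to\mu_*,\qquad\nr{u_n(0)}_{L^2(\T^d)}=1,\qquad\nr{u_n}_{G_n}\to0 .
\end{equation}
These sets are now fixed, up to the extraction of subsequences. Let $\psi_n=\one_{G_n}$ and let $\nu_n$ be the corresponding measure. We quantify the oscillations of $G_n$ in $x$ at frequencies larger than $r$ by
\[
\omega_n(r)=\int\min\big(1,\abs k/r\big)\,d\nu_n(\tau,k).
\]
This function is continuous and non-increasing, it goes to $0$ as $r\to\infty$, and
\begin{equation}\label{doubling}
\omega_n(r/K)\leq K\omega_n(r)\quad\text{for }K\geq1 .
\end{equation}

\begin{definition}
A sequence $(f_n)$ is \emph{admissible} if it is bounded in $\Xc$ and $\nr{(\Pc-V)f_n}_Q\to0$. It is \emph{hidden} if, moreover, $\nr{f_n}_{G_n}\to0$. It \emph{charges} the sets $A_n\subset\R^d$ if $\liminf\nr{\one_{A_n}(D)f_n}_Q>0$.
\end{definition}

For instance, if $\theta\in C_0^\infty(\R)$ equals $1$ on $[0,T]$, then $(\theta(t)u_n)$ is hidden and charges $\R^d$.

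\begin{lemma}\label{lem-maximal}
Let $(g_n)$ be admissible with $\liminf\nr{g_n}_Q>0$. If $G_n'\subset Q$ and $\nr{g_n}_{G_n'}\to0$, then $\limsup\abs{G_n'}\leq\mu_*$.
\end{lemma}

\begin{proof}
By Duhamel's formula, $\Vert g_n-e^{it(\Delta-V)}g_n(0)\Vert_Q\to0$. If $\abs{G_n'}\geq\mu>\mu_*$ along a subsequence, then \eqref{obs} applies with a fixed constant and gives $\nr{g_n}_Q\to0$ along this subsequence.
\end{proof}

The next proposition is the only place where we use the maximality of $\abs{G_n}$.

\begin{proposition}\label{prop-ball}
Assume that a hidden sequence $(f_n)$ charges balls $B(\xi_n,\rho_n)$ with $\rho_n\to\infty$. Then $\omega_n(\rho_n)\to0$.
\end{proposition}

\begin{proof}
We omit the index $n$. Let $(e_1,\dots,e_d)$ be the canonical basis, and let $\xi$ be one of the $d+1$ points $\xi_n$, $\xi_n+\rho e_1,\dots,\xi_n+\rho e_d$. By Lemma \ref{lem-commutator}, applied to the subspace $\{\xi\}$, the sequence $g=S_\xi f$ is admissible. Since $f$ charges the ball, $\liminf\nr g_Q>0$.

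\stepp Let $F$ be as in Lemma \ref{lem-onesided}. For fixed $\Lambda$, Lemma \ref{lem-outer} gives
\[
\nr{e^{\Lambda P_\xi\psi}\,\Pi_\xi F}_2=\nr{\Pi_\xi(FO_\xi)}_2\leq\nr{FO_\xi}_2\leq\nr F_2+e^\Lambda\nr F_G\leq C+o(1),
\]
where $C$ does not depend on $\Lambda$. For $\e>0$ let $G^\e=Q\cap\{P_\xi\psi\geq\e\}$. By Lemma \ref{lem-onesided} we get $\limsup\nr g_{G^\e}\leq Ce^{-\Lambda\e}$ for every $\Lambda$. So $\nr g_{G^\e}\to0$, and Lemma \ref{lem-maximal} shows that $\limsup\abs{G^\e}\leq\mu_*$.

\stepp Since $\rho\to\infty$ we have $\int_QP_\xi\psi=\int_GP_\xi\one_Q=\mu_*+o(1)$. Therefore
\[
\mu_*-\e\abs Q+o(1)\leq\int_{G^\e}P_\xi\psi\leq\abs{G^\e}^{1/2}\nr{P_\xi\psi}_2 .
\]
As $\e$ is arbitrary, $\liminf\nr{P_\xi\psi}_2^2\geq\mu_*=\lim\nr\psi_2^2$. This means that $\int(1-e^{-2\abs{L_\xi}/\rho^2})\,d\nu\to0$, and hence
\[
\int\min\big(1,\abs{L_\xi}/\rho^2\big)\,d\nu\to0 .
\]
This holds for the $d+1$ choices of $\xi$. Since $L_{\xi_n}-L_{\xi_n+\rho e_j}=2\rho k_j$, the conclusion follows.
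\end{proof}

Conversely, when $\omega_n(r)$ is small we can cut a hidden sequence into hidden pieces of size $r$. We fix a real and even $\chi\in C_0^\infty(B(0,1))$ with $\int\chi^2=1$, and set $\chi_\zeta=\chi((D-\zeta)/r)$. Then $r^{-d}\int\chi_\zeta^2\,d\zeta$ is the identity.

\begin{lemma}\label{lem-splitting}
For $f\in\Xc$ and $r\geq1$ we have
\[
r^{-d}\int_{\R^d}\nr{\chi_\zeta f}_{G_n}^2\,d\zeta\leq\nr f_{G_n}^2+C\omega_n(r)^{1/q}\nr f_\Xc^2 .
\]
\end{lemma}

\begin{proof}
Let $\Phi=\chi*\chi$. Expanding in Fourier series in $x$, we see that $r^{-d}\int\abs{\chi_\zeta f}^2d\zeta=\Phi(D/r)\abs f^2$. So the left-hand side equals $\nr f_{G_n}^2+\int h\abs f^2$, where $h=\Phi(D/r)\psi_n-\psi_n$. The operator $\Phi(D/r)$ is a convolution in $x$ with a probability measure, so $h$ is supported in $\overline Q$ and $\abs h\leq1$. Since $\Phi$ is Lipschitz and $\Phi(0)=1$, we have $\nr h_2^2\leq C\omega_n(r)$. By Lemma \ref{lem-embedding},
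\[
\int\abs h\abs f^2\leq C\Big(\int\abs h^{q/2}\Big)^{2/q}\nr f_\Xc^2\leq C\nr h_1^{2/q}\nr f_\Xc^2\leq C\omega_n(r)^{1/q}\nr f_\Xc^2 .\qedhere
\]
\end{proof}

We will twice have to select one good piece from such a family.

\begin{lemma}\label{lem-selection}
Let $(f_n)$ be admissible and $r_n\to\infty$. Let $b$ be a Schwartz function and $b_\xi=b((D-\xi)/r_n)$. Let $\Sigma_n$ be a measurable subset of an affine subspace of dimension $\kappa$. Let $A_n(\xi)\subset\R^d$ and $\beta_n(\xi)\geq0$ depend measurably on $\xi$. Assume that
\begin{gather*}
\liminf\ r_n^{-\kappa}\int_{\Sigma_n}\nr{\one_{A_n(\xi)}(D)b_\xi f_n}_Q^2\,d\xi>0,\\
r_n^{-\kappa}\int_{\Sigma_n}\big(\nr{b_\xi f_n}_{G_n}^2+\beta_n(\xi)\nr{b_\xi f_n}_Q^2\big)\,d\xi\to0 .
\end{gather*}
Then for large $n$ there exist $\xi_n\in\Sigma_n$ such that the sequence $b_{\xi_n}f_n/\nr{b_{\xi_n}f_n}_\Xc$ is hidden and charges $A_n(\xi_n)$, and $\beta_n(\xi_n)\to0$.
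\end{lemma}

\begin{proof}
Let $I(\xi)$ be the first integrand and $J(\xi)=\nr{b_\xi f_n}_\Xc^2$. Let $E(\xi)$ be the sum of the second integrand and of $\nr{(\Pc-V)b_\xi f_n}_Q^2$. By the assumptions and Lemma \ref{lem-commutator}, the normalized integrals of $I$, $J$ and $E$ are respectively at least $3c>0$, at most $C$ and at most $\delta_n$, where $0<\delta_n\to0$. So there is a point $\xi_n$ where
\[
I>\frac cC\,J+\frac c{\delta_n}\,E .
\]
Since $I\leq\nr{b_\xi f_n}_Q^2\leq J$, at this point we have $J>0$ and $I\geq cJ/C$, while $E/J$ and $\beta_n$ are both at most $E/I\leq\delta_n/c$.
\end{proof}

\section{Frequencies close to an affine subspace}\label{sec-affine}

In this section we prove that the maximal sets do not oscillate in $x$:

\begin{proposition}\label{prop-tight}
We have $\displaystyle\lim_{R\to\infty}\limsup_{n\to\infty}\omega_n(R)=0$.
\end{proposition}

\begin{proof}
We say that $\kappa\in\{0,\dots,d\}$ is \emph{bad} if, along a subsequence, there exist a hidden sequence $(f_n)$, affine subspaces $H_n$ of dimension $\kappa$ and scales $\rho_n\to\infty$ such that
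\[
(f_n)\text{ charges }H_n(\rho_n)\qquad\text{and}\qquad\liminf\omega_n(\rho_n)>0 .
\]
If the proposition is false then $d$ is bad, with $f_n=\theta u_n$. By Proposition \ref{prop-ball}, $0$ is not bad. So we can consider the smallest bad dimension $\kappa\geq1$, and corresponding sequences $f_n$, $H_n$, $\rho_n$. We are going to construct a hidden sequence which charges balls of radius $2\rho_n$. By Proposition \ref{prop-ball} and \eqref{doubling} this implies $\omega_n(\rho_n)\to0$, which is a contradiction.

\stepp \emph{Choice of an intermediate scale.} Set
\[
M_n(r)=\sup_{H'}\nr{\one_{H'(r)}(D)f_n}_Q^2,
\]
where $H'$ runs over the affine subspaces of dimension $\kappa-1$. Since $\kappa-1$ is not bad,
\[
\delta_n:=\frac1n+\sup_{r\geq\rho_n}\min\big(M_n(r),\omega_n(r)\big)\longrightarrow0 .
\]
For large $n$ we have $\omega_n(\rho_n)>2\delta_n$. By continuity there exists $R_n>\rho_n$ such that $\omega_n(R_n)=2\delta_n$, and then $M_n(R_n)\leq\delta_n$. With $r_n=R_n/(2d+3)$ and \eqref{doubling} we obtain
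\begin{equation}\label{scale}
\omega_n(r_n)\to0\qquad\text{and}\qquad M_n\big((2d+3)r_n\big)\to0 .
\end{equation}
As $\omega_n$ is non-increasing, $r_n\geq\rho_n$ for large $n$. From now on we omit the index $n$.

\stepp \emph{Choice of a piece of size $r$.} For $\zeta\in\R^d$, let $\beta(\zeta)$ be the $\nu$-measure of the set of $(\tau,k)$ for which the function $\xi\mapsto\sgn L_\xi(\tau,k)$ is not constant on $H\cap B(\zeta,(2d+2)r)$.

For such a frequency, the affine function $\xi\mapsto L_\xi(\tau,k)$ is not constant on $H$, and it vanishes somewhere in $H\cap B(\zeta,(2d+2)r)$. Its zero set in $H$ is then a subspace $H'$ of dimension $\kappa-1$, which depends only on $(\tau,k)$. Since $\zeta\in H'((2d+2)r)$, the symbol of $\chi_\zeta$ is supported in $H'((2d+3)r)$. Integrating first in $\zeta$ and then in $(\tau,k)$, we get
\[
r^{-d}\int\beta(\zeta)\nr{\chi_\zeta f}_Q^2\,d\zeta\leq\abs Q\,M\big((2d+3)r\big)\to0 .
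\]
By Lemma \ref{lem-splitting} and \eqref{scale} we also have $r^{-d}\int\nr{\chi_\zeta f}_G^2\,d\zeta\to0$. Finally
\[
r^{-d}\int\nr{\one_{H(\rho)}(D)\chi_\zeta f}_Q^2\,d\zeta=\nr{\one_{H(\rho)}(D)f}_Q^2
\]
is bounded below. Lemma \ref{lem-selection} provides points $\zeta$ with $\beta(\zeta)\to0$ and a hidden sequence $w$ which charges $H(\rho)$. It satisfies $\nr w_\Xc=1$ and its spatial frequencies lie in $B(\zeta,r)$.

In particular $\dist(\zeta,H)\leq2r$. Let $\bar\xi$ be the orthogonal projection of $\zeta$ on $H$. Let $\Sigma\subset H$ be a regular simplex of dimension $\kappa$ with center $\bar\xi$ and inradius $2r$. Its vertices $\xi^0,\dots,\xi^\kappa$ are at distance $2\kappa r$ from $\bar\xi$, so $\Sigma\subset B(\zeta,(2d+2)r)$.

\stepp \emph{One outer function for the whole simplex.} Fix $\Lambda\geq1$. By Lemma \ref{lem-outer}(ii),
\begin{equation}\label{close2}
\sup_{\xi,\xi'\in\Sigma}\nr{O_\xi-O_{\xi'}}_2^2\leq C_\Lambda\beta(\zeta)\to0 .
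\end{equation}
Let $E_j$ be the multiplier $\one_{\{L_{\xi^j}\geq0\}}$ and set
\[
O=1+E_0\cdots E_\kappa\,(O_{\bar\xi}-1).
\]
By convexity, $L_\xi\geq0$ on the spectrum of $O-1$ for \emph{all} $\xi\in\Sigma$. Since $(1-E_j)(O_{\xi^j}-1)=0$, we have
\[
\nr{O-O_{\bar\xi}}_2\leq\sum_{j=0}^\kappa\nr{(1-E_j)(O_{\bar\xi}-O_{\xi^j})}_2\to0 .
\]
Moreover $O-1$ and the functions $O_\xi-1$ are bounded in $L^{2q}(X)$, by Lemma \ref{lem-outer}(i) and the theorem of M.~Riesz. By \eqref{close2} and interpolation,
\begin{equation}\label{closeq}
\sup_{\xi\in\Sigma}\nr{O-O_\xi}_q\to0 .
\end{equation}

\stepp \emph{Pieces of size $\rho$.} We now use the multipliers of Section \ref{sec-outer} at the scale $\rho$. Let $F$ be associated with $w$ as in Lemma \ref{lem-onesided}. Since $\nr F_G\to0$, \eqref{closeq} gives
\[
\nr{FO}_2\leq\nr F_2+e^\Lambda\nr F_G+\nr F_p\nr{O-O_{\bar\xi}}_q\leq1+o(1).
\]
The function $F$ has finitely many spatial frequencies $j$. On the spectrum of the corresponding component we have $\ell_\xi\geq\abs{j-\xi}^2$. This remains true after multiplication by $O$ if $\xi\in\Sigma$, because $\ell_\xi(z+z')=\ell_\xi(z)+L_\xi(z')$. So for each point $z$ in the spectrum of $FO$ there exists $j\in\Z^d$ such that
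\[
\rho^{-\kappa}\int_\Sigma e^{-2\abs{\ell_\xi(z)}/\rho^2}d\xi\leq\rho^{-\kappa}\int_He^{-2\abs{j-\xi}^2/\rho^2}d\xi\leq C .
\]
With Lemma \ref{lem-outer}(iii) and Plancherel's theorem we deduce
\[
\rho^{-\kappa}\int_\Sigma\nr{\Pi_\xi F\cdot P_\xi O}_2^2\,d\xi=\rho^{-\kappa}\int_\Sigma\nr{\Pi_\xi(FO)}_2^2\,d\xi\leq C+o(1),
\]
where $C$ does not depend on $\Lambda$. By Lemma \ref{lem-onesided},
\[
\nr{\Pi_\xi F\cdot P_\xi(O-O_\xi)}_2\leq C\nr{S_\xi w}_\Xc\nr{O-O_\xi}_q ,
\]
and $\rho^{-\kappa}\int_H\nr{S_\xi w}_\Xc^2\,d\xi\leq C$ by Lemma \ref{lem-commutator}. So \eqref{closeq} allows us to replace $O$ by $O_\xi$. Then $\abs{P_\xi O_\xi}=e^{\Lambda P_\xi\psi}\leq e^\Lambda$, and Lemma \ref{lem-onesided} allows us to replace $\Pi_\xi F$ by $S_\xi w$. We obtain
\[
\limsup\ \rho^{-\kappa}\int_\Sigma\nr{e^{\Lambda P_\xi\psi}S_\xi w}_2^2\,d\xi\leq C ,
\]
with $C$ independent of $\Lambda$.

Let $\e>0$. This estimate controls $S_\xi w$ where $P_\xi\psi\geq\e$. The rest of $G$ has measure at most $C\e$ by Lemma \ref{lem-outer}(iv), and there we use Lemma \ref{lem-embedding}. Thus
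\[
\limsup\ \rho^{-\kappa}\int_\Sigma\nr{S_\xi w}_G^2\,d\xi\leq Ce^{-2\Lambda\e}+C\e^{2/q}.
\]
The left-hand side depends neither on $\Lambda$ nor on $\e$, so it is $0$.

\stepp \emph{Conclusion.} Let $j\in H(\rho)$ be a spatial frequency of $w$. Its projection on $H$ lies in $B(\bar\xi,r)$. Since $\rho\leq r$, the ball of $H$ with radius $\rho$ around this projection is included in $\Sigma\cap B(j,2\rho)$. Hence
\[
\rho^{-\kappa}\int_\Sigma\nr{\one_{B(\xi,2\rho)}(D)S_\xi w}_Q^2\,d\xi\geq c\nr{\one_{H(\rho)}(D)w}_Q^2 ,
\]
which is bounded below. Lemma \ref{lem-selection}, with $\beta_n=0$, now gives a hidden sequence which charges balls of radius $2\rho_n$, as announced.
\end{proof}

\section{Uniform observability}\label{sec-obs}

\begin{proof}[Proof of Theorem \ref{th-obs}]
We still assume that $\mu_*>0$, and $u_n$, $G_n$ are as in \eqref{extremal}. In this proof $\nr\cdot$ is the norm of $L^2(\T^d)$.

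\stepp \emph{Reduction to frequencies in balls of fixed radius.} For $R\geq1$ and $\zeta\in\R^d$, let $u_n^{R,\zeta}$ be the solution of $\Pc u=Vu$ with initial datum $\chi_\zeta u_n(0)$, where $\chi_\zeta=\chi((D-\zeta)/R)$. By Duhamel's formula,
\[
\nr{u_n^{R,\zeta}-\chi_\zeta u_n}_Q\leq T\nr{[\chi_\zeta,V]u_n}_Q .
\]
We apply Lemmas \ref{lem-commutator} and \ref{lem-splitting} to $\theta u_n$. With Proposition \ref{prop-tight} we get
\[
\lim_{R\to\infty}\limsup_{n\to\infty}\ R^{-d}\int\nr{u_n^{R,\zeta}}_{G_n}^2\,d\zeta=0 .
\]
For each integer $N\geq1$, choose $R_N$ for which this upper limit is smaller than $8^{-N}$. Say that $\zeta$ is $(n,N)$-good if
\[
\nr{u_n^{R_N,\zeta}}_{G_n}^2<2^{-N}\nr{u_n^{R_N,\zeta}(0)}^2 .
\]
For large $n$, the other points $\zeta$ contribute at most $4^{-N}$ to the integral $R_N^{-d}\int\nr{\chi_\zeta u_n(0)}^2d\zeta=1$. So the frequencies $j\in\Z^d$ such that $B(j,R_N)$ contains no $(n,N)$-good point carry at most $4^{-N}$ of $\nr{u_n(0)}^2$.

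Since $\sum_{N\geq1}4^{-N}<1$, we can find $j_n\in\Z^d$ with the following property. For every $N$ and for $n$ large enough (depending on $N$), there is a solution $v_n^N$ of $\Pc v=Vv$ such that
\begin{equation}\label{good}
\nr{v_n^N(0)}=1,\qquad\nr{v_n^N}_{G_n}^2\leq2^{-N},
\end{equation}
and the frequencies of $v_n^N(0)$ lie in $B(j_n,2R_N)$.

\stepp \emph{Galilean transformation.} After a diagonal extraction, for each $k\in\Z^d$ the sequence of integers $k\cdot j_n$ is either eventually constant or goes to infinity in modulus. The $k$ of the first kind form a subgroup $\Gamma$ of $\Z^d$. It is finitely generated, so there exists $n_0$ such that $l_n=j_n-j_{n_0}$ is orthogonal to $\Gamma$ for all $n\geq n_0$. The function
\[
\tilde v_n^N(t,x)=e^{-i(l_n\cdot x+\abs{l_n}^2t)}\,v_n^N(t,x+2tl_n)
\]
solves $\Pc v=V_nv$ with $V_n(t,x)=V(x+2tl_n)$. The frequencies of its initial datum lie in the fixed ball $B(j_{n_0},2R_N)$. It satisfies \eqref{good} with $G_n$ replaced by $\tilde G_n=\{(t,x):(t,x+2tl_n)\in G_n\}$, and $\vert\tilde G_n\vert=\abs{G_n}$.

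Extracting again, we can assume that $\tilde v_n^N(0)$ has a limit $v_0^N$ in $L^2(\T^d)$ for every $N$, and that $\one_{\tilde G_n}$ has a weak-$*$ limit $\psi_\infty$ in $L^\infty(Q)$. We have $\Vert v_0^N\Vert=1$, $\psi_\infty\geq0$ and $\int_Q\psi_\infty=\mu_*>0$.

\stepp \emph{Passage to the limit.} Let $W$ be the part of the Fourier series of $V$ with frequencies in $\Gamma$. It is an average of translates of $V$, so it is real and bounded. We claim that for every $v\in L^2(Q)$
\begin{equation}\label{averaging}
\sup_{t\in[0,T]}\nr{\int_0^te^{i(t-\sigma)\Delta}\big(V_n(\sigma)-W\big)v(\sigma)\,d\sigma}\to0 .
\end{equation}
Since $V_n-W$ is uniformly bounded, it is enough to consider the case where $v$ is a plane wave. Then $v$ is bounded, so we can approximate $V$ in $L^2(\T^d)$ by a trigonometric polynomial. What remains is a finite sum of integrals of $e^{i\sigma(2k\cdot l_n+c_k)}$, with $k\notin\Gamma$ and $c_k$ independent of $n$. They go to $0$ uniformly in $t$, which proves \eqref{averaging}.

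Let $v^N=e^{it(\Delta-W)}v_0^N$. By Duhamel's formula, \eqref{averaging} and Gronwall's lemma, $\tilde v_n^N\to v^N$ in $L^2(Q)$. Taking the limit in \eqref{good} gives
\[
\int_Q\psi_\infty\abs{v^N}^2\leq2^{-N}\qquad\text{for all }N\geq1 .
\]
For $c>0$ small enough the set $\{\psi_\infty\geq c\}$ has positive measure. This contradicts Theorem \ref{th-fixed}, applied to this set and to the potential $W$. Hence $\mu_*=0$.
\end{proof}

\section{Time decay on the waveguide}\label{sec-decay}

Here we go back to the setting of \eqref{damped} and prove Theorem \ref{th-decay}. We write $x=(x',x'')\in\R^m\times\,]0,\pi[^{d-m}$. Given $s\geq0$ and $u_0\in L^2(\Omega)$, we denote by $u$ the solution of \eqref{damped} and by $v$ the solution of the same problem with $a=0$. Duhamel's formula, written with either propagator, gives for $t\geq s$
\begin{equation}\label{duhamel}
\nr{u(t)-v(t)}_{L^2(\Omega)}\leq\min\Big(\int_s^t\nr{au}_{L^2(\Omega)},\ \int_s^t\nr{av}_{L^2(\Omega)}\Big).
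\end{equation}

\begin{proof}[Proof of Theorem \ref{th-decay}]
\stepp Assume (ii). Let $s\geq0$, $c=\alpha/(2T\abs{\Omega_0})$ and
\[
G=\{(t,x)\in\,]s,s+T[\,\times\Omega:\ a(t,x)\geq c\}.
\]
This set is periodic in $x'$, and its part above $\Omega_0$ has measure at least $\mu=\alpha/(2\nr a_{L^\infty})$. Let us show that
\begin{equation}\label{obs-guide}
\nr{u_0}_{L^2(\Omega)}\leq C\nr v_{L^2(G)},
\end{equation}
where $C$ depends only on $\Omega$, $V$, $T$ and $\mu$. By translation we can take $s=0$.

We extend $v$ to $\R^m\times\T^{d-m}$ by odd reflections in the Dirichlet case and even reflections in the Neumann case. We extend $V$ and $\one_G$ by even reflections. The Floquet decomposition reads
\[
v(t,x)=\int_{[0,1]^m}e^{i\vartheta\cdot x'}v_\vartheta(t,x)\,d\vartheta,
\]
where $v_\vartheta(t)$ is a function on $\T^d$ and each $e^{i\vartheta\cdot x'}v_\vartheta$ solves the equation. For any bounded weight which is periodic in $x'$, the squared weighted $L^2$ norm of $v$ is the integral over $\vartheta$ of that of $v_\vartheta$. Since $V$ does not depend on $x'$, the function
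\[
(t,x)\mapsto e^{it\abs\vartheta^2}v_\vartheta(t,x'+2t\vartheta,x'')
\]
solves $\Pc w=Vw$ on $\T^d$. This change of variables transforms $G$ into a subset of $Q$ which depends on $\vartheta$ but has measure at least $\mu$. We apply Theorem \ref{th-obs} and integrate over $\vartheta$ to get \eqref{obs-guide}.

\stepp By \eqref{obs-guide}, \eqref{duhamel} and the Cauchy--Schwarz inequality,
\[
\nr{u_0}_{L^2(\Omega)}^2\leq2C^2\big(c^{-1}+T^2\nr a_{L^\infty}\big)\int_s^{s+T}\!\!\int_\Omega a\abs u^2 .
\]
With \eqref{energy}, this gives $\nr{u(s+T)}_{L^2(\Omega)}\leq\eta\nr{u(s)}_{L^2(\Omega)}$ for some $\eta<1$ which depends only on $\Omega$, $V$, $T$, $\alpha$ and $\nr a_{L^\infty}$. Since the norm is non-increasing, (i) follows by iteration.

\stepp Conversely, assume that (ii) fails, and let $T>0$. There exist $s_n\geq0$ such that $a(s_n+\cdot,\cdot)\to0$ in $L^1(]0,T[\,\times\Omega_0)$. Fix $u_0\neq0$ and take $s=s_n$. The function $v(s_n+\cdot)$ does not depend on $n$, and $a$ is bounded and periodic. So $\int_{s_n}^{s_n+T}\nr{av}_{L^2(\Omega)}\to0$. By \eqref{duhamel}, $\nr{u(s_n+T)}_{L^2(\Omega)}\to\nr{u_0}_{L^2(\Omega)}$. As $T$ is arbitrary, (i) cannot hold.
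\end{proof}

\end{document}
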